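\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\G}{\mathbb G}
\newcommand{\R}{\mathcal R}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathfrak M}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[Hardy--Sobolev inequalities with arbitrary weights]{Hypoelliptic Hardy--Sobolev inequalities with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\R$ be a positive Rockland operator of degree $\nu$ on a graded group of homogeneous dimension $Q$. Ruzhansky and Yessirkegenov proved the inequality $|\langle V,|f|^q\rangle|\le C\|\R^{a/\nu}f\|_p^q$ for $p\le q$ and the weight $V=|x|^{-b}$, where $b=Q-q(Q/p-a)\in[0,Q)$. We study it for an arbitrary complex tempered distribution $V$, all $1<p,q<\infty$ and all $a>0$, with the inhomogeneous norm when $a\ge Q/p$. We give an explicit condition on $V$ which is always necessary, and which is sufficient for all non-negative weights. It is sufficient for all weights if and only if $q$ is an even integer, or $a<\nu_1(q+1/p)$, or $b<\nu_1(q+1)$, where $\nu_1$ is the smallest weight of the dilations. In this range the best constant is determined up to a factor independent of $V$. The proofs rest on a way of writing test functions as differences of two $q$-th powers, and on an estimate for $|f|^q$ near the zeros of $f$.
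\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to find out which weights can appear in the Hardy--Sobolev inequality for a homogeneous invariant hypoelliptic operator. Throughout, $\G$ is a graded Lie group with dilation weights $\nu_1\le\dots\le\nu_n$ and homogeneous dimension $Q$, and $\R$ is a positive Rockland operator of homogeneous degree $\nu$.

\subsection{Hardy--Sobolev inequalities with power weights}

Ciatti, Cowling and Ricci \cite{CCR15} proved Hardy inequalities for fractional powers of sub-Laplacians on stratified groups. Ruzhansky and Yessirkegenov \cite[Theorem 5.1]{RY18} extended them to graded groups in the form
\begin{equation}\label{RY}
\int_\G\frac{|f(x)|^q}{|x|^b}\,dx\le C\|\R^{a/\nu}f\|_p^q,\qquad b=Q-q\Big(\frac Qp-a\Big),
\end{equation}
where $1<p\le q<\infty$, $0<a<Q/p$ and $b\ge0$. For $a=Q/p$ they obtained a version with a logarithmic weight and the inhomogeneous norm.

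\subsection{Hardy--Sobolev inequalities with arbitrary weights}

Let $1<p,q<\infty$ and $a>0$ be arbitrary, and define $b$ as in \eqref{RY}. Put
\[
\Lambda=\R^{1/\nu}\quad\text{if }a<Q/p,\qquad \Lambda=(I+\R)^{1/\nu}\quad\text{if }a\ge Q/p.
\]
For $V\in\mathcal S'(\G)$, let $[V]\in[0,\infty]$ be the best constant in
\begin{equation}\label{HS}
|\langle V,|f|^q\rangle|\le [V]\,\|\Lambda^af\|_p^q .
\end{equation}
Here $f$ runs over the complex-valued functions in $C_0^\infty(\G)$ for which $|f|^q$ is smooth, so that the left-hand side makes sense. Our upper bounds will hold for all $f\in C_0^\infty(\G)$; see Remark \ref{rem:allf}.

Let $\|V\|_\M$ be the infimum of the numbers $A$ with the following property.
\begin{enumerate}
\item[(M1)] If $b>a$ (which is the case whenever $a\ge Q/p$): $V=\Lambda^a\Gamma$ for some $\Gamma\in L^{p'}_{\rm loc}(\G)$ such that
\begin{equation}\label{M1}
\big\|\Gamma|f|^{q-1}\big\|_{p'}\le A\|\Lambda^af\|_p^{q-1},\qquad f\in C_0^\infty(\G).
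\end{equation}
\item[(M2)] If $b=a$: $V=\Lambda^a\Gamma$ for some $\Gamma$ with $\|\Gamma\|_{BMO(\G)}\le A$.
\item[(M3)] If $b<a$: $\|e^{-t\R}V\|_\infty\le At^{-b/\nu}$ for all $t>0$.
\end{enumerate}
Condition (M3) means $V\in L^\infty$ when $b=0$, and $V=0$ when $b<0$. Our main result consists of the following three statements.

\begin{itemize}
\item ({\bf Necessity}, Theorem \ref{thm:nec}) For all $p,q,a$ and all $V$ we have $\|V\|_\M\le C[V]$.
\item ({\bf Hardy--Sobolev inequalities with arbitrary weights}, Theorem \ref{thm:suf}) Assume that
\begin{equation}\label{T}
q\in2\mathbb N,\quad\text{or}\quad a<\nu_1\Big(q+\frac1p\Big),\quad\text{or}\quad b<\nu_1(q+1).
\end{equation}
Then for every $V\in\mathcal S'(\G)$ we have
\[
C^{-1}\|V\|_\M\le[V]\le C\|V\|_\M .
\]
For $V\ge0$ this holds without the assumption \eqref{T}.
\item ({\bf Sharpness of the range}, Theorem \ref{thm:sharp}) If \eqref{T} fails, then there is a real, compactly supported $V$ with $\|V\|_\M<\infty$ and $[V]=\infty$.
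\end{itemize}

Since $p+1/p>2$, condition \eqref{T} holds whenever $p\le q$ and $a\le2\nu_1$. In particular we find all weights in the Hardy--Sobolev ($a=1$) and Rellich--Sobolev ($a=2$) inequalities, for all $1<p\le q<\infty$ and on every graded group. For $a=3$ and $p=q$ on a stratified group, the criterion is valid exactly when $p=2$ or $p>(3+\sqrt5)/2$. Outside \eqref{T} we do not claim any description of the admissible sign-changing weights.

Condition \eqref{M1} involves only the non-negative weight $|\Gamma|^{p'}$, and Theorem \ref{thm:trace} makes it explicit for all $p$ and $q$. In particular:
\begin{itemize}
\item ({\bf Capacitary form}) If $q\ge p$, then \eqref{M1} is equivalent to
\[
\int_E|\Gamma|^{p'}dx\le C\capa(E)^{\frac{q-1}{p-1}}\quad\text{for all compact }E\subset\G,
\]
where $\capa(E)=\inf\{\|\Lambda^af\|_p^p: f\in C_0^\infty(\G),\ |f|\ge1\text{ on }E\}$.
\item ({\bf Morrey form}) If $q>p$ and $a<Q/p$, then \eqref{M1} is equivalent to
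\[
\int_{B(x,R)}|\Gamma|^{p'}dx\le CR^{Q-(b-a)p'}\quad\text{for all }x\in\G,\ R>0 .
\]
\end{itemize}

\subsection{Earlier results and the method}

For non-negative weights on $\mathbb R^n$ the answer is classical. It is due to Maz'ya, D.~Adams and others, see \cite{AH96,M11}; the capacitary condition for $q<p$ comes from \cite{MN95}, and the passage from a measure to its potential from \cite{MV95}. Subelliptic results for non-negative weights can be found in \cite{DGP08,WLL24}. Theorem \ref{thm:trace} is the graded counterpart of these results and serves here as a tool.

Sign-changing weights on $\mathbb R^n$ were characterised for $p=q=2$ by Maz'ya and Verbitsky, for $a=1$ in \cite{MV02} and for $a=1/2$ in \cite{MV04}; see \cite{CFO18} for other orders below one. A Morrey--$BMO$--Lipschitz trichotomy like ours appears in \cite{MV05} for a multiplicative inequality. When $q=2$, polarisation turns \eqref{HS} into a linear question about pointwise multipliers, the subject of \cite{MS09}.

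Our concern is with general $q$, for which there is no such reduction. The closest result known to us is that of Jaye, Maz'ya and Verbitsky \cite{JMV13}. They showed that on $\mathbb R^n$, for $1<p<n$, one has $|\langle V,|f|^p\rangle|\le C\|\nabla f\|_p^p$ if and only if $V=\operatorname{div}\vec\Gamma$, where the weight $|\vec\Gamma|^{p'}$ satisfies the same inequality. This is the case $a=1$, $q=p$. Their proof constructs positive solutions of a $p$-Laplace equation, a tool that is not available for operators of higher order.

We argue differently. For necessity, we write every function from a large class as $f_+^q-f_-^q$, with control of $\|\Lambda^af_\pm\|_p$. For sufficiency, we show that $|f|^q$ behaves like a member of this class, up to an error concentrated near the zeros of $f$. The error is estimated by a recursion over scales, which produces the range \eqref{T}.

Several ideas are borrowed: Y.~Meyer's telescoping linearisation (see \cite{RS96}), Hedberg's splitting of potentials (see \cite{AH96}), and the use of powers of potentials as Muckenhoupt weights \cite{MV95,MV02}. The number $q+1/p$ is also familiar as the limit of smoothness for the map $f\mapsto|f|^q$ on $\mathbb R^n$; see \cite{BM91} for $q=1$ and \cite[Chapter 5]{RS96}.

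Section \ref{S2} sets up the notation and introduces majorants. Section \ref{S3} treats non-negative measures. Necessity, sufficiency and sharpness are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}.

\section{Preliminaries}\label{S2}

General references are \cite{FS82,FR16}. Reparametrising the dilations divides $Q,\nu,a,b$ and all $\nu_i$ by $\nu_1$, and changes nothing in our statements. So {\em we assume from now on that $\nu_1=1$}; the other weights need not be integers. We write
\[
d=\frac Qp-a,\qquad r=(q-1)p'.
\]
Then $b=Q-qd$ and
\begin{equation}\label{rel}
Q-dr=(b-a)p',\qquad b-aq=Q(1-q/p).
\end{equation}
Thus $b>a$ if and only if $dr<Q$, while $b\le a$ forces $d>0$ and $q>p$.

We fix a homogeneous norm $|\cdot|$ satisfying the triangle inequality \cite[Theorem 3.1.39]{FR16}. The mean value over a ball $B$ is denoted by $\avg_B$, and $M$ is the Hardy--Littlewood maximal operator. The pairing $\langle V,\varphi\rangle$ extends $\int V\overline\varphi$. Constants in $\lesssim$ and $\approx$ depend only on $\G,\R,p,q,a$ and on fixed auxiliary functions.

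Let $X_1,\dots,X_n$ be a basis of left-invariant vector fields of degrees $\nu_1,\dots,\nu_n$. For a word $\alpha=(i_1,\dots,i_k)$, possibly empty, put $X^\alpha=X_{i_1}\cdots X_{i_k}$ and $[\alpha]=\nu_{i_1}+\dots+\nu_{i_k}$. The mean value theorem \cite[Proposition 3.1.46]{FR16} states that
\begin{equation}\label{mvt}
|h(xy)-h(x)|\le C\sum_i|y|^{\nu_i}\sup_{|z|\le C|y|}|X_ih(xz)| .
\end{equation}
Fix $N\in\nu\mathbb N$ with $N\ge(q+1)(a+1)+2\nu_n$. We write
\[
\varphi\prec_ju\quad\text{if}\quad|X^\alpha\varphi|\lesssim2^{j[\alpha]}u\ \text{ whenever }[\alpha]\le N .
\]
This relation respects products. If $u>0$ and $u\prec_ju$, then $u^\beta\prec_ju^\beta$ for every real $\beta$. We call $u\ge0$ {\em $j$-regular} if
\[
u(y)\lesssim(1+2^j|y^{-1}x|)^Lu(x),\qquad x,y\in\G,
\]
with $L$ independent of $j$. We also fix $0\le\chi\in C_0^\infty(\G)$, equal to $1$ near the origin, such that $\chi^q$ is smooth. The function $\chi_R(x)=\chi(R^{-1}x)$ satisfies $\chi_R\prec_j1$ for $R\ge2^{-j}$.

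\subsection{Littlewood--Paley decomposition}

Let $J=\mathbb Z$ if $d>0$, and $J=\mathbb N_0$ if $d\le0$. Scale indices run over $J$. A {\em Littlewood--Paley family} is a family $T_j=m_j(2^{-j\nu}\R)$, where the $m_j$ form a bounded subset of $C_0^\infty(0,\infty)$; if $J=\mathbb N_0$, we only ask of $m_0$ that it lie in $C_0^\infty[0,\infty)$.

Take $0\le\phi\in C_0^\infty(\frac12,2)$ with $\sum_{j\in\mathbb Z}\phi(2^{-j}t)^2=1$ for $t>0$. Let $\phi_0=1$ on $[0,1]$ and $\phi_0=\phi$ on $[1,\infty)$. Put
\[
\Delta_j=\phi(2^{-j}\R^{1/\nu}),\qquad S_j=\phi_0(2^{-j}\R^{1/\nu})^2,
\]
except that $\Delta_0=\phi_0(\R^{1/\nu})$ if $J=\mathbb N_0$. The $S_j$ form an approximate identity, and $S_j=\sum_{k\le j}\Delta_k^2$ on $L^p$. The operators $\Delta_j$ and $(2^{-j}\Lambda)^{\pm a}\Delta_j$ form Littlewood--Paley families.

By Hulanicki's theorem \cite[Theorem 4.5.1]{FR16}, the kernel of $m(\R)$ is a Schwartz function which depends continuously on the Schwartz function $m$. Let $K_j$ denote convolution with $2^{jQ}\kappa(2^j|x|)$, where $\kappa$ is a positive, decreasing, rapidly decaying function that may change from line to line. Then
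\begin{equation}\label{ker}
T_jh\prec_jK_j|h|,\qquad |T_j\varphi|\le2^{-jN}K_j|\R^{N/\nu}\varphi|,
\end{equation}
the latter unless $j=\min J$. Consequently
\begin{equation}\label{ao}
\varphi\prec_k\omega\quad\Longrightarrow\quad|\Delta_j\varphi|\lesssim\min(1,2^{-N(j-k)})K_j\omega .
\end{equation}
For $1<\sigma<\infty$ and $w$ in the Muckenhoupt class $A_1$ we have
\begin{equation}\label{LP}
\begin{gathered}
\|K_jh_j\|_{L^\sigma(w;\ell^2)}\lesssim\|h_j\|_{L^\sigma(w;\ell^2)},\qquad
\|T_jh\|_{L^\sigma(w;\ell^2)}\lesssim\|h\|_{L^\sigma(w)},\\
\Big\|\sum_jT_jh_j\Big\|_{L^\sigma(w)}\lesssim\|h_j\|_{L^\sigma(w;\ell^2)},
\end{gathered}
\end{equation}
with constants controlled by the $A_1$ constant of $w$. The first bound holds with $M$ in place of $K_j$, by the weighted Fefferman--Stein inequality. The other two operators are bounded on $L^2$ by the spectral theorem and have $\ell^2$-valued Calder\'on--Zygmund kernels. For this theory on spaces of homogeneous type see \cite{GLY09,L21}.

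\subsection{Majorants}

Let $\theta$ be a smooth positive function with $\theta(x^{-1})=\theta(x)$ which is homogeneous of degree $-Q-1$ outside a compact set. Put $\theta_j(x)=2^{jQ}\theta(2^jx)$ and $P_jh=|h|*\theta_j$. Then $P_jh$ is $j$-regular, and $P_jh\prec_jP_jh\lesssim Mh$. Moreover $\theta_k*\theta_j\lesssim\theta_j$ for $k\ge j$, and
\begin{equation}\label{pull}
K_j(u|h|)\lesssim u\,P_jh\quad\text{if $u$ is $j$-regular.}
\end{equation}

A {\em majorant} is a sequence
\[
u_j=2^{-ja}P_jg_j,\qquad\text{where}\quad\|g_j\|_{L^p(\ell^2)}\le1 .
\]
It is {\em finite} if only finitely many $g_j$ are non-zero. With every majorant we associate
\[
U_j=\sum_{k\le j}u_k,\qquad U=\sum_ku_k,\qquad G=\Big(\sum_k(2^{ka}u_k)^2\Big)^{1/2}.
\]
The functions $u_j$ and $U_j$ are $j$-regular, $u_j\prec_ju_j$, $U_j\prec_jU_j$, and
\begin{equation}\label{basic}
\|G\|_p\lesssim1,\qquad u_j\lesssim\min(2^{jd},2^{-ja}G),\qquad U_j^q\le q\sum_{k\le j}U_k^{q-1}u_k .
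\end{equation}
Taking a single non-zero term $g_j=c2^{jQ/p}\one_{B(x_0,2^{-j})}$ gives the majorant
\begin{equation}\label{bump}
u_j(x)\approx2^{jd}(1+2^j|x_0^{-1}x|)^{-Q-1},\qquad u_k=0\quad(k\ne j).
\end{equation}

\begin{lem}\label{lem:maj}
{\rm(a)} If $f\in C_0^\infty(\G)$ and $\|\Lambda^af\|_p\le1$, then there is a majorant with $u_j>0$ and $\Delta_j^2f\prec_ju_j$ for all $j$. In particular $|f|\lesssim U$.

{\rm(b)} If finitely many $\varphi_j\in C_0^\infty(\G)$ satisfy $\varphi_j\prec_j\omega_j$, then
\[
\Big\|\Lambda^a\sum_j\varphi_j\Big\|_p\lesssim\|2^{ja}\omega_j\|_{L^p(\ell^2)}.
\]

{\rm(c)} If $g\ge0$ and $\|g\|_p\le1$, then there is a majorant such that, for all $j$ and $x$,
\[
\sum_{k\le j}2^{-ka}\avg_{B(x,2^{-k})}g\lesssim U_j(x).
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:maj}]
For (a), let $T_j=(2^{-j}\Lambda)^{-a}\Delta_j$, so that $\Delta_j^2f=2^{-ja}\Delta_jT_j\Lambda^af$. By \eqref{ker} and \eqref{LP} we can take $g_j=c(|T_j\Lambda^af|+2^{-|j|}\one_{B(0,1)})$ with a small $c>0$.

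For (b), write $\Lambda^a=\sum_j2^{ja}T_j\Delta_j$ with $T_j=(2^{-j}\Lambda)^a\Delta_j$. Then use \eqref{LP}, \eqref{ao} and Young's inequality for sequences, noting that $0<a<N$.

For (c), take $\psi\in C_0^\infty(\G)$ with $\psi\ge\one_{B(0,1)}$ and put $\psi_k(x)=2^{kQ}\psi(2^kx)$. The $k$-th average is at most a constant times $g*\psi_k=\sum_i(\Delta_i^2g)*\psi_k$. For $i\le k$ the $i$-th term is $O(P_i\Delta_ig)$. For $i>k$ we write $\Delta_i^2=2^{-i\nu}\R T_i$ and integrate by parts, which gives $O(2^{-(i-k)\nu}P_kT_ig)$. So we can take
\[
g_k=c\Big(|\Delta_kg|+\sum_{i>k}2^{-(i-k)\nu}|T_ig|\Big).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:hed}
Every majorant satisfies the following pointwise bounds:
\begin{align}
\sum_j2^{ja}U_j^{1-q}u_j^q&\lesssim G,\label{H1}\\
U&\lesssim G^{pd/Q}&&\text{if }d>0,\label{H2}\\
\sum_j2^{jb}u_j^q&\lesssim G^p&&\text{if }d>0\text{ and }q>p,\label{H3}\\
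\sum_j2^{jb}U_j^{q-1}u_j&\lesssim G^p&&\text{if }b<a.\label{H4}
\end{align}
Terms with $u_j=0$ are omitted in \eqref{H1}.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:hed}]
Fix a point where $0<G<\infty$. Since $U-U_{j-1}\lesssim2^{-ja}G$, there is $j_0\in\mathbb Z$ such that
\begin{equation}\label{j0}
2^{j_0a}\approx G/U,\qquad U_{j-1}\ge U/2\quad\text{for }j\ge j_0 .
\end{equation}
The terms of \eqref{H1} with $j<j_0$ add up to at most $2^{j_0a}U\lesssim G$. The other terms are $O(G(2^{-ja}G/U)^{q-1})$, and their sum is also $O(G)$.

Now let $d>0$, and define $j_1$ by $2^{j_1Q}=G^p$. By \eqref{basic}, $U_j\lesssim2^{d\min(j,j_1)}$, which gives \eqref{H2}. The $j$-th terms of \eqref{H3} and \eqref{H4} are $O(2^{jQ})$ for $j\le j_1$. For $j>j_1$ they are $O(2^{(j-j_1)(b-aq)}G^p)$ and $O(2^{(j-j_1)(b-a)}G^p)$, respectively. Both exponents are negative under the stated assumptions, see \eqref{rel}.
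\end{proof}

\section{Trace inequalities on graded groups}\label{S3}

In this section we deal with non-negative measures. The exponent $q$ plays no role here, and $r$ can be any positive number with $dr<Q$.

\begin{thm}\label{thm:trace}
Let $1<p<\infty$, $a>0$, $r>0$ and $dr<Q$. For a non-negative Radon measure $\mu$ on $\G$ the following conditions are equivalent, with comparable least constants $C$.
\begin{enumerate}
\item[(i)] $\|f\|_{L^r(\mu)}\le C\|\Lambda^af\|_p$ for all $f\in C_0^\infty(\G)$.
\item[(ii)] $\|U\|_{L^r(\mu)}\le C$ for all majorants.
\item[(iii)] If $r\ge p$: $\mu(E)^{1/r}\le C\capa(E)^{1/p}$ for all compact $E$. If $r<p$:
\[
\Big(\int_0^\infty\Big(\frac\tau{\varkappa(\tau)}\Big)^{\frac r{p-r}}d\tau\Big)^{\frac1r-\frac1p}\le C,\qquad\varkappa(\tau)=\inf_{\mu(E)\ge\tau}\capa(E).
\]
\end{enumerate}
If $d>0$ and $r>p$, they are also equivalent to
\begin{enumerate}
\item[(iv)] $\mu(B(x,R))^{1/r}\le CR^d$ for all $x\in\G$ and $R>0$.
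\end{enumerate}
\end{thm}

Before the proof we introduce some weights. Choose $t>\max(r,p)$ with $dt<Q$, and then $s\in(1,p)$ with $Q(1/s-1/t)<a$. For a non-zero $H\ge0$ in $L^p$ put
\[
W_j=\sum_{k\le j}2^{-ka}(P_kH^s)^{1/s},\qquad W=W[H]=\sup_jW_j .
\]
Each $W_j$ is finite, positive and $j$-regular.

\begin{lem}\label{lem:W}
{\rm(a)} Every non-zero majorant satisfies $U\lesssim W[G]$. Conversely, if $\|H\|_p\le1$, then there is a majorant with $W_j\lesssim U_j$ for all $j$.

{\rm(b)} We have $\avg_{B(x,2^{-j})}W^t\lesssim W_j(x)^t$.

{\rm(c)} The inequalities \eqref{LP} hold for $w=W^r$, uniformly in $H$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:W}]
(a) By regularity,
\[
2^{ka}u_k(x)\lesssim\inf_{B(x,2^{-k})}G\lesssim(P_kG^s(x))^{1/s},\qquad P_kH^s(x)\lesssim\inf_{B(x,2^{-k})}MH^s .
\]
The first bound gives $U\lesssim W[G]$. In view of the second, the converse follows from Lemma \ref{lem:maj}(c) with $g=c(MH^s)^{1/s}$.

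(b) Let $B=B(x,2^{-j})$ and $k>j$. We have $\sup_BP_kH^s\lesssim2^{(k-j)Q}P_jH^s(x)$ and $\avg_BP_kH^s\lesssim P_jH^s(x)$. Hence
\[
\Big(\avg_B(P_kH^s)^{t/s}\Big)^{1/t}\lesssim2^{(k-j)Q(1/s-1/t)}(P_jH^s(x))^{1/s}.
\]
Multiply by $2^{-ka}$, sum over $k>j$, and note that $W_j\lesssim W_j(x)$ on $B$.

(c) If $J=\mathbb Z$, then $W^r\in A_1$ by (b). Let $J=\mathbb N_0$, and let $S$ be one of the three operators in \eqref{LP}. Take a maximal $1$-separated set $\{x_i\}$, and put $B_i=B(x_i,1)$ and $B_i^*=B(x_i,3)$. The weights $(M(W^t\one_{B_i^*}))^{r/t}$ are uniformly in $A_1$ by the Coifman--Rochberg theorem \cite{CR80}, and by (b) they are comparable to $W^r$ on $B_i^*$. This takes care of $S(h\one_{B_i^*})$ on $B_i$. At distances at least $1$ the kernel of $S$ decays faster than any power, and
\[
\int_{B_i}W^r\lesssim W_0(x_i)^r\lesssim(1+|y^{-1}x_i|)^LW(y)^r\quad\text{for all }y .
\]
Together these facts give
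\[
\int_{B_i}|Sh|^\sigma W^r\lesssim\int_\G(1+|y^{-1}x_i|)^{-Q-1}|h(y)|^\sigma W(y)^r\,dy ,
\]
and we sum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
By monotone convergence, only finite majorants need be considered in (ii). Lemma \ref{lem:maj}(a) shows that (ii) implies (i). Lemma \ref{lem:maj}(b), applied to $\chi_Ru_j$ with $R\to\infty$, gives the converse.

Next we prove a capacitary strong type inequality. For a finite majorant, $U$ is continuous and vanishes at infinity, so the sets $E_l=\{U\ge2^l\}$ are compact. We claim that
\begin{equation}\label{strong}
\sum_{l\in\mathbb Z}2^{lp}\capa(E_l)\lesssim1 .
\end{equation}
Let $\Theta$ be smooth, with $\Theta=0$ on $(-\infty,\frac12]$ and $\Theta=1$ on $[1,\infty)$. Then
\[
2^l\Theta(2^{-l}U)=\sum_ju_j\int_0^1\Theta'\big(2^{-l}(U_{j-1}+\tau u_j)\big)\,d\tau .
\]
The $j$-th term is $\prec_j\omega_{j,l}$, where $\omega_{j,l}$ is the length of $[U_{j-1},U_j]\cap[2^{l-1},2^l]$. Fix a point. If $2^l\ge2U$, then all $\omega_{j,l}$ vanish. If $2^l\le U/2$, then $\sum_j2^{ja}\omega_{j,l}\lesssim2^lG/U$ by \eqref{j0}. For the remaining values of $l$, at most two in number, we use $\omega_{j,l}\le u_j$. Thus $\sum_l\|2^{ja}\omega_{j,l}\|_{\ell^2}^p\lesssim G^p$, and \eqref{strong} follows from Lemma \ref{lem:maj}(b).

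If $r\ge p$, then clearly (i) implies (iii), and (iii) implies (ii) by \eqref{strong}.

Let $r<p$ and $m_l=\mu(E_l)$. We have $\int U^rd\mu\lesssim\sum_l2^{lr}(m_l-m_{l+1})$ and
\[
(m_l-m_{l+1})^{\frac p{p-r}}\lesssim\capa(E_l)^{\frac r{p-r}}\int_{m_{l+1}}^{m_l}\Big(\frac\tau{\varkappa(\tau)}\Big)^{\frac r{p-r}}d\tau .
\]
So (iii) implies (ii), by H\"older's inequality and \eqref{strong}. Conversely, assume (ii). Then $\varkappa_i=\varkappa(2^i)>0$. Take finitely many $i\in\mathbb Z$ with $\varkappa_i<\infty$. By Lemmas \ref{lem:maj}(a) and \ref{lem:W}(a), there are $H_i$ with $\|H_i\|_p^p\lesssim\varkappa_i$ and $\mu\{W[H_i]\ge1\}\ge2^i$. Put $\lambda_i=(2^i/\varkappa_i)^{1/(p-r)}$ and $H=\max_i\lambda_iH_i$. Then $\mu\{W[H]\ge\lambda_i\}\ge2^i$, so
\[
\sum_i2^i\lambda_i^r\lesssim\int W[H]^rd\mu\lesssim C^r\Big(\sum_i\lambda_i^p\varkappa_i\Big)^{r/p}=C^r\Big(\sum_i2^i\lambda_i^r\Big)^{r/p}.
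\]
This gives (iii).

Finally let $d>0$ and $r>p$. By \eqref{bump}, (ii) implies (iv). Assume (iv) with $C=1$, and let $\mu_E$ be the restriction of $\mu$ to a compact set $E$. Then $\|\mu_E*\theta_j\|_1\lesssim\mu(E)$ and $\|\mu_E*\theta_j\|_\infty\lesssim2^{jQ}\min(\mu(E),2^{-jdr})$. Hence every majorant satisfies
\begin{align*}
\int_EU\,d\mu&\le\sum_j2^{-ja}\|\mu_E*\theta_j\|_{p'}\\
&\lesssim\mu(E)^{1/p'}\sum_j2^{jd}\min(\mu(E),2^{-jdr})^{1/p}\lesssim\mu(E)^{1-1/r}.
\end{align*}
By Lemma \ref{lem:maj}(a) this implies (iii).
\end{proof}

\section{Necessary conditions on the weight}\label{S4}

We first make the expression $\Lambda^a\Gamma$ precise. If $\Gamma$ is as in (M1) or (M2), then every Littlewood--Paley family satisfies
\begin{equation}\label{Gam}
\|T_j\Gamma\|_\infty\lesssim A2^{j(b-a)} .
\end{equation}
For (M1) this follows from $\int_{B(x,2^{-j})}|\Gamma|^{p'}\lesssim A^{p'}2^{-jdr}$, a consequence of Theorem \ref{thm:trace}(ii) and \eqref{bump}. For (M2) it holds because the kernels have integral zero. Hence the series $\Lambda^a\Gamma=\sum_j\Lambda^a\Delta_j^2\Gamma$ converges in $\mathcal S'$.

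We also need a linear substitute for $[V]$. Let $\{V\}$ be the supremum of $|\langle V,\sum_j\varphi_j\rangle|$ over all finite majorants and all $\varphi_j\in C_0^\infty(\G)$ such that
\begin{equation}\label{test}
|X^\alpha\varphi_j|\le2^{j[\alpha]}U_j^{q-1}u_j,\qquad[\alpha]\le N .
\end{equation}

\begin{thm}\label{thm:nec}
Let $\G$ be a graded group and let $\R$ be a positive Rockland operator. Let $1<p,q<\infty$ and $a>0$. Then for all $V\in\mathcal S'(\G)$ we have
\[
\|V\|_\M\lesssim\{V\}\lesssim[V].
\]
\end{thm}

The second inequality follows by applying the next lemma to the real and imaginary parts of the $\varphi_j$.

\begin{lem}\label{lem:fact}
Let the real functions $\varphi_j\in C_0^\infty(\G)$ satisfy \eqref{test} for a finite majorant. Then there are non-negative $f_\pm\in C_0^\infty(\G)$ with $f_\pm^q$ smooth, such that
\[
f_+^q-f_-^q=2\sum_j\varphi_j,\qquad\|\Lambda^af_\pm\|_p\lesssim1 .
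\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:fact}]
We discard the indices with $u_j\equiv0$; for the others, $u_j>0$ everywhere. Fix a sign, and put
\[
\psi_j=2U_j^{q-1}u_j\pm\varphi_j,\qquad F_j=\sum_{k\le j}\psi_k,\qquad F^\pm=\sum_k\psi_k .
\]
Then $\psi_j\approx U_j^{q-1}u_j$ and $\psi_j\prec_j\psi_j$. By \eqref{basic}, $F_j\ge U_j^q/q$. Uniformly in $0<\tau\le1$ we have
\[
F_{j-1}+\tau\psi_j\prec_jF_{j-1}+\tau\psi_j,\qquad F_{j-1}+\tau\psi_j\ge\tau F_j .
\]
Since $\tau^{1/q-1}$ is integrable on $(0,1)$, it follows that
\[
F_j^{1/q}-F_{j-1}^{1/q}=\frac{\psi_j}q\int_0^1(F_{j-1}+\tau\psi_j)^{\frac1q-1}d\tau\ \prec_j\ \psi_jF_j^{\frac1q-1}\lesssim u_j .
\]
Take $R$ so large that $\chi_R=1$ on all the supports of the $\varphi_j$, and $R\ge2^{-j}$ for all indices involved. Put $f_\pm=\chi_R(F^\pm)^{1/q}$. The identity is clear, and the norm bound follows from Lemma \ref{lem:maj}(b).
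\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
It remains to show that $\{V\}\le1$ implies $\|V\|_\M\lesssim1$. Multiplying by $\chi_R$ and letting $R\to\infty$, we see that $|\langle V,\sum\varphi_j\rangle|\lesssim1$ also for Schwartz functions $\varphi_j\prec_jU_j^{q-1}u_j$. Put $V_j=2^{-ja}\Delta_jV$.

{\bf Step 1.} For $\psi$ in a bounded subset of $\mathcal S$, the majorant \eqref{bump} gives
\[
\big|\big\langle V,2^{jQ}\psi(2^j(x_0^{-1}\,\cdot\,))\big\rangle\big|\lesssim2^{j(Q-qd)}=2^{jb}.
\]
If $b<a$, then $J=\mathbb Z$, and we obtain (M3) because the heat kernel is Schwartz. From now on let $b\ge a$. The same bound shows that $\|V_j\|_\infty\lesssim2^{j(b-a)}$ and, if $J=\mathbb Z$, that $S_jV\to0$ as $j\to-\infty$. Thus $V=\sum_j\Delta_j^2V$.

{\bf Step 2.} We show that every majorant satisfies
\begin{equation}\label{master}
\|U_j^{q-1}V_j\|_{L^{p'}(\ell^2)}\lesssim1 .
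\end{equation}
We may assume that it is finite. Take finitely many $h_j\in C_0^\infty(\G)$ with $\|h_j\|_{L^p(\ell^2)}\le1$, and let $\tilde u$ be the majorant generated by $(|g_j|+|h_j|)/2$. By \eqref{ker} and \eqref{pull},
\[
\varphi_j:=2^{-ja}\Delta_j(U_j^{q-1}h_j)\prec_j\tilde U_j^{q-1}\tilde u_j .
\]
So $|\sum_j\langle U_j^{q-1}V_j,h_j\rangle|=|\langle V,\sum_j\varphi_j\rangle|\lesssim1$, and \eqref{master} follows by duality.

{\bf Step 3: the case $b>a$.} Let $T_j=(2^{-j}\Lambda)^{-a}\Delta_j$, and write $T_j=T_j'\Delta_j$ with another Littlewood--Paley family $T_j'$. Let $W=W[H]$ with $\|H\|_p\le1$, and put $h_j=W_j^{q-1}V_j$. By \eqref{master} and Lemma \ref{lem:W}(a), $\|h_j\|_{L^{p'}(\ell^2)}\lesssim1$. Jensen's inequality and Lemma \ref{lem:W}(b) give $W_j(x)^{1-q}\lesssim\avg_{B(x,2^{-j})}W^{1-q}$. By \eqref{pull} and the regularity of $P_jh_j$, therefore,
\[
|\Delta_jV_j|\lesssim W_j^{1-q}P_jh_j\lesssim K_j(W^{1-q}P_jh_j).
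\]
As $r=(q-1)p'$, Lemma \ref{lem:W}(c) yields
\[
\|\Delta_jV_j\|_{L^{p'}(W^r;\ell^2)}\lesssim\|P_jh_j\|_{L^{p'}(\ell^2)}\lesssim1 .
\]
By the same lemma, $\Gamma=\sum_jT_j'\Delta_jV_j$ converges in $L^{p'}(W^r)$, and $\|\Gamma W^{q-1}\|_{p'}\lesssim1$. Since $1/W$ grows at most polynomially, the series also converges in $\mathcal S'$, and its sum does not depend on $H$. We have $\Lambda^a\Delta_j^2\Gamma=\Delta_j^2V$ for all $j$, so $\Lambda^a\Gamma=V$. Now \eqref{M1} follows from Lemmas \ref{lem:maj}(a) and \ref{lem:W}(a).

{\bf Step 4: the case $b=a$.} Here $J=\mathbb Z$, $dr=Q$ and $\|V_j\|_\infty\lesssim1$. Let $T_j$ be as in Step 3, and let $B=B(x_0,2^{-i})$. Applying \eqref{master} to the majorant \eqref{bump} at scale $i$, and then using \eqref{LP}, we get
\[
\Big\|\sum_{j\ge i}T_j(\one_{2B}V_j)\Big\|_{p'}\lesssim2^{-id(q-1)}\approx|B|^{1/p'} .
\]
For $j\ge i$ we have $|T_j(\one_{\G\setminus2B}V_j)|\lesssim2^{i-j}$ on $B$. For $j<i$ the oscillation of $T_jV_j$ on $B$ is $O(2^{j-i})$ by \eqref{mvt}. Hence
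\[
\Gamma=\sum_{j\ge0}T_jV_j+\sum_{j<0}\big(T_jV_j-T_jV_j(0)\big)
\]
converges in $L^{p'}_{\rm loc}$ and in $\mathcal S'$, and $\|\Gamma\|_{BMO}\lesssim1$. As before, $\Lambda^a\Gamma=V$.
\end{proof}

\section{Hypoelliptic Hardy--Sobolev inequalities with arbitrary weights}\label{S5}

We now prove the converse of Theorem \ref{thm:nec}.

\begin{thm}\label{thm:suf}
Let $\G$ be a graded group and let $\R$ be a positive Rockland operator. Let $1<p,q<\infty$, $a>0$ and $V\in\mathcal S'(\G)$. Assume that \eqref{T} holds or that $V\ge0$. If $\|V\|_\M<\infty$, then
\begin{equation}\label{main}
|\langle V,|f|^q\rangle|\le C\|V\|_\M\|\Lambda^af\|_p^q
\end{equation}
for all $f\in C_0^\infty(\G)$, with $C$ independent of $V$ and $f$. Consequently $[V]\approx\|V\|_\M$.
\end{thm}

\begin{rem}\label{rem:allf}
If $|f|^q$ is not smooth, the pairing in \eqref{main} is $\lim_{j\to\infty}\int(S_jV)|f|^q\,dx$. The proof shows that this limit exists. It is the usual integral when $V$ is a measure.
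\end{rem}

\begin{rem}
Let $p\le q$ and $a<b<Q$. The weight in \eqref{RY} corresponds to a function $\Gamma=O(|x|^{a-b})$. Under \eqref{T} we may take any $\Gamma\in L^{Q/(b-a),\infty}(\G)$, however rough or oscillating. Indeed, \eqref{H2} then gives $\int_E|\Gamma|^{p'}\le C|E|^{dr/Q}\le C\capa(E)^{r/p}$.
\end{rem}

Fix $f\in C_0^\infty(\G)$ with $\|\Lambda^af\|_p\le1$, and take the majorant of Lemma \ref{lem:maj}(a). Put $f_j=S_jf$ and
\begin{gather*}
\varepsilon_j=\sum_{k\le j}2^{2(k-j)}u_k,\qquad v_j=\sum_{k\le j}2^{(a+1)(k-j)}u_k,\qquad\rho_j=\sum_{k>j}u_k,\\
\delta_j=\max_i2^{-j\nu_i}|X_if_j|,\qquad D_j=\delta_j+\varepsilon_j,\qquad\E_j=\frac{D_j^{q+1}}{D_j+|f_j|}.
\end{gather*}
The function $\E_j$ measures the effect of the zeros of $f$ at scale $2^{-j}$. The functions $\varepsilon_j$ and $v_j$ are $j$-regular, $|f-f_j|\lesssim\rho_j$, and for $[\alpha]\le N$ we have
\begin{equation}\label{der}
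2^{-j[\alpha]}|X^\alpha f_j|\lesssim
\begin{cases}U_j&\text{for all }\alpha,\\ \varepsilon_j&\text{if }[\alpha]\ge2,\\ v_j&\text{if }[\alpha]\ge a+1.\end{cases}
\end{equation}
For fixed $x$ and $j$, write $\langle y\rangle=1+2^j|y^{-1}x|$. By \eqref{der} and \eqref{mvt} there is $L$ such that, for all non-empty words $\alpha$ with $[\alpha]\le N$,
\begin{equation}\label{osc}
\begin{split}
2^{-j\nu_i}|X_if_j(y)-X_if_j(x)|&\lesssim\langle y\rangle^L\varepsilon_j(x),\\
|f_j(y)-f_j(x)|+2^{-j[\alpha]}|X^\alpha f_j(y)|&\lesssim\langle y\rangle^LD_j(x).
\end{split}
\end{equation}
By Young's inequality, the $\ell^2$ norms of $2^{ja}v_j$ and $2^{ja}\rho_j$ are $O(G)$. So for a small $c>0$ the functions $c(|g_j|+2^{ja}v_j+2^{ja}\rho_j)$ generate a majorant $\tilde u$. It satisfies $u_j+v_j+P_j\rho_j\lesssim\tilde u_j$.

\begin{lem}\label{lem:point}
The function $F=|f|^q$ satisfies
\begin{equation}\label{point}
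|\Delta_jF|\lesssim\tilde U_j^{q-1}\tilde u_j+K_j(\rho_j^q)+\E_j .
\end{equation}
If $q$ is an even integer, the term $\E_j$ can be omitted.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:point}]
We have $\big||f|^q-|f_j|^q\big|\lesssim U_j^{q-1}\rho_j+\rho_j^q$. By \eqref{pull}, it therefore suffices to prove that
\begin{equation}\label{point2}
\big|\Delta_j(|f_j|^q)\big|\lesssim U_j^{q-1}v_j+\E_j .
\end{equation}
This is clear for $j=\min J$, since then $v_j=U_j$. For other $j$, fix $x$, and write $D=D_j(x)$ and $Z=D+|f_j(x)|\lesssim U_j(x)$. Define
\[
\Phi(z)=|z|^q\zeta(|z|/Z),\qquad z\in\mathbb C,
\]
where $\zeta$ is smooth, $0\le\zeta\le1$, $\zeta=0$ on $[0,\frac14]$ and $\zeta=1$ on $[\frac12,\infty)$.

The difference $|f_j(y)|^q-\Phi(f_j(y))$ lies between $0$ and $Z^q$, and vanishes unless $|f_j(y)|\le Z/2$. In that case $Z\lesssim\langle y\rangle^LD$ by \eqref{osc}. So the difference is $O(\langle y\rangle^{L(q+1)}D^{q+1}/Z)$, and its contribution to \eqref{point2} at $x$ is $O(\E_j(x))$.

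To $\Phi(f_j)$ we apply the second bound in \eqref{ker}. The real derivatives of $\Phi$ of order $k$ are $O((Z+|z|)^{q-k})$. Thus $2^{-jN}|\R^{N/\nu}\Phi(f_j)(y)|$ is bounded by a sum of terms
\[
C\langle y\rangle^{Lq}Z^{q-k}\prod_{i=1}^k2^{-j[\alpha_i]}|X^{\alpha_i}f_j(y)|,
\]
where the words $\alpha_i$ are non-empty and $\sum_i[\alpha_i]=N$. We estimate these up to powers of $\langle y\rangle$, which the kernel of $K_j$ absorbs. If $k\ge q+1$, then \eqref{osc} gives the bound $Z^{q-k}D^k\le D^{q+1}/Z=\E_j(x)$. If $k<q+1$, then some $[\alpha_i]\ge N/(q+1)\ge a+1$, and \eqref{der} and \eqref{osc} give the bound $Z^{q-1}v_j(x)$. This proves \eqref{point2}.

If $q$ is even, we take the polynomial $\Phi(z)=|z|^q$. Then only terms with $k\le q$ occur.
\end{proof}

The next lemma is the source of the thresholds in \eqref{T}.

\begin{lem}\label{lem:zero}
{\rm(a)} If $a<q+1/p$, then $\big\|\sum_j2^{ja}U_j^{1-q}\E_j\big\|_p\lesssim1$.

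{\rm(b)} If $d>0$, $q>p$ and $0<b<q+1$, then $\big\|\sum_j2^{jb}\E_j\big\|_1\lesssim1$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:zero}]
{\bf Step 1.} Let $s>1$, $m\in\mathbb N$ and $B=B(x,2^{-j})$. We claim that
\begin{equation}\label{rec}
\Big(\avg_B\E_{j+m}^s\Big)^{1/s}\le C2^{-m(q+1/s)}\E_j(x)+C_m\varepsilon_{j+m}(x)^q .
\end{equation}
In this step, only the constants denoted by $C_m$ depend on $m$.

Put $e=\varepsilon_{j+m}(x)$ and $A=\delta_j(x)$. Let $c_0$ be the maximum of $|\exp(\tau X_i)|$ over all $i$ and $|\tau|\le1$, and let $B^*=B(x,(1+2c_0)2^{-j})$. By regularity and \eqref{osc}, the functions
\[
\varepsilon_j,\qquad\varepsilon_{j+m},\qquad|f_{j+m}-f_j|,\qquad2^{-j\nu_i}|X_if_{j+m}-X_if_j(x)|
\]
are at most $C_me$ on $B^*$. If $A\le2^mC_me$, then $\E_{j+m}\le D_{j+m}^q\le(3C_me)^q$ on $B$, and \eqref{rec} holds.

So let $A>2^mC_me$. Then $D_j(x)\approx A$. On $B$ we have $D_{j+m}\le3\cdot2^{-m}A$, because all $\nu_i\ge1$. We also have $|f_{j+m}-f_j(x)|\le C'A$ on $B$, with $C'$ independent of $m$. In particular,
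\begin{equation}\label{Eb}
\E_{j+m}\lesssim\frac{(2^{-m}A)^q}{1+2^m|f_{j+m}|/A}\quad\text{on }B .
\end{equation}
If $|f_j(x)|\ge2C'A$, then $|f_{j+m}|\ge|f_j(x)|/2$ on $B$. Hence $\E_{j+m}\lesssim2^{-m(q+1)}\E_j(x)$ on $B$, and \eqref{rec} holds again.

In the remaining case $\E_j(x)\approx A^q$. Choose $i$ such that $z_0=2^{-j\nu_i}X_if_j(x)$ has modulus $A$, and consider the curves
\[
\gamma_y(\tau)=y\exp(\tau2^{-j\nu_i}X_i),\qquad|\tau|\le1 .
\]
If such a curve meets $B$, it lies in $B^*$, and the derivative of $f_{j+m}$ along it is within $A/2$ of $z_0$. For $\eta>0$ it therefore spends a time at most $4\eta$ in the set $B_\eta=\{y\in B:|f_{j+m}(y)|\le\eta A\}$. By the right invariance of the Haar measure,
\[
2|B_\eta|=\int_\G\int_{-1}^1\one_{B_\eta}(\gamma_y(\tau))\,d\tau\,dy\le4\eta|B^*| .
\]
Since $s>1$, it follows that $\avg_B(1+2^m|f_{j+m}|/A)^{-s}\lesssim2^{-m}$. Together with \eqref{Eb} this proves \eqref{rec}.

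{\bf Step 2.} Let $(\sigma,\lambda,w_j)$ be $(p,a,U_j^{1-q})$ in case (a), and $(1,b,1)$ in case (b). In both cases $w_j$ is $j$-regular and non-increasing in $j$, and we can choose $s>\sigma$ with $\lambda<q+1/s$. Put
\[
Y_j=2^{j\lambda}w_j\E_j,\qquad Y_j'=2^{j\lambda}w_j\varepsilon_j^q .
\]
As $\lambda<2q$, the monotonicity of $w_j$ and Young's inequality give $\sum_jY_j'\lesssim\sum_j2^{j\lambda}w_ju_j^q$. So $\|\sum_jY_j'\|_\sigma\lesssim1$, by \eqref{H1} or \eqref{H3}. Moreover $Y_j\lesssim Y_j'+2^{j\lambda}w_j\delta_j^q$ and $\delta_j\lesssim\min(U_j,Mf)$. Since $\lambda>0$, the numbers $\Sigma_k=\|\sum_{j\le k}Y_j\|_\sigma$ are therefore finite.

Let $h\ge0$ and $\|h\|_{\sigma'}\le1$. Fubini's theorem, H\"older's inequality and \eqref{rec} give
\begin{align*}
\int_\G Y_{j+m}h&=\int_\G\avg_{B(x,2^{-j})}(Y_{j+m}h)\,dx\\
&\le\int_\G\big(C2^{m(\lambda-q-1/s)}Y_j+C_mY'_{j+m}\big)(Mh^{s'})^{1/s'},
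\end{align*}
with $C$ independent of $m$. As $s'<\sigma'$, we have $\|(Mh^{s'})^{1/s'}\|_{\sigma'}\lesssim1$. If $J=\mathbb N_0$ and $0\le j<m$, then $\delta_j\lesssim U_j\le4^m\varepsilon_j$, so $Y_j\le C_mY_j'$. Summing over $j$, we obtain
\[
\Sigma_k\le C2^{m(\lambda-q-1/s)}\Sigma_k+C_m .
\]
We fix $m$ so large that the first term on the right is at most $\Sigma_k/2$, and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:suf}]
Let $\|V\|_\M<1$. If $b<0$, then $V=0$. If $b=0$, then $\|V\|_\infty\le1$, and $\int|f|^q\lesssim1$ by \eqref{H2}. So let $b>0$. Then
\begin{equation}\label{Vb}
\|\Delta_jV\|_\infty\lesssim2^{jb},\qquad V=\sum_j\Delta_j^2V .
\end{equation}
For $b\ge a$ this follows from \eqref{Gam}. For $b<a$ it follows by writing each of $\Delta_j$ and $S_j$ as $m(2^{-j\nu}\R)e^{-2^{-j\nu}\R}$ with $m\in C_0^\infty[0,\infty)$. Hence it suffices to show that, for $F=|f|^q$,
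\begin{equation}\label{goal}
\sum_j\int_\G|\Delta_jV|\,|\Delta_jF|\lesssim1 .
\end{equation}
Let $I_1,I_2,I_3$ be the contributions to this sum of the three terms in \eqref{point}, and put $V_j=2^{-ja}\Delta_jV$. We first bound $I_1$ and $I_2$, without using \eqref{T}.

{\bf Case $b>a$.} Let $W=W[\tilde G]$, so that $U\lesssim\tilde U\lesssim W$. By Theorem \ref{thm:trace} and Lemma \ref{lem:W}(a), $\|\Gamma W^{q-1}\|_{p'}\lesssim1$. Since $V_j=(2^{-j}\Lambda)^a\Delta_j\Gamma$, Lemma \ref{lem:W}(c) gives
\begin{equation}\label{VW}
\|W^{q-1}V_j\|_{L^{p'}(\ell^2)}+\big\|W^{q-1}K_j|V_j|\big\|_{L^{p'}(\ell^2)}\lesssim1 .
\end{equation}
The operator $K_j$ is symmetric and $\rho_j^q\lesssim W^{q-1}\rho_j$. So H\"older's inequality gives $I_1+I_2\lesssim1$.

{\bf Case $b\le a$.} Here $d>0$ and $q>p$. By \eqref{Vb}, Young's inequality and \eqref{H3},
\[
I_2\lesssim\sum_j2^{jb}\|\rho_j\|_q^q\lesssim\sum_j2^{jb}\|u_j\|_q^q\lesssim1 .
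\]
If $b<a$, then $I_1\lesssim1$ by \eqref{Vb} and \eqref{H4}.

If $b=a$, we use the stopping time argument of \cite{CMS85}. Since $\Gamma\in BMO$, we have the usual Carleson estimate $\sum_{j\ge i}\avg_B|V_j|^2\lesssim1$ for balls $B$ of radius $2^{-i}$. (Apply the $L^2$ bound and the John--Nirenberg inequality to the part of $\Gamma-\avg_B\Gamma$ in $2B$, and the decay of the kernels to the rest.) Put
\[
A_i(x)=\sum_{j\ge i}\avg_{B(x,2^{-j})}|V_j|^2 .
\]
For a large $C$, the set $\{A_i\le C\}$ fills at least half of every ball of radius $2^{-i}$. The functions $c_j=2^{ja}\tilde U_j^{q-1}\tilde u_j$ are $j$-regular. So Fubini's theorem and the Cauchy--Schwarz inequality give
\[
I_1\lesssim\int_\G\sum_{j:\,A_j(x)\le C}c_j(x)\avg_{B(x,2^{-j})}|V_j|\,dx\lesssim\int_\G\tilde U^{q-1}\tilde G\lesssim1 .
\]
In the last step we used \eqref{H2} and $dr=Q$.

{\bf The term $I_3$.} It is absent if $q$ is even. If $b>a$ and $a<q+1/p$, then $I_3\lesssim1$ by \eqref{VW} and Lemma \ref{lem:zero}(a). In all other cases allowed by \eqref{T} we have $b<q+1$, $d>0$ and $q>p$. This is clear if $b\le a$. Otherwise $q+1/p\le a<b<q+1$. Then $Q-dr=(b-a)p'<1\le Q$ gives $d>0$, and $Q-qd<q+1<ap=Q-pd$ gives $q>p$. So $I_3\lesssim1$ by \eqref{Vb} and Lemma \ref{lem:zero}(b). This proves the theorem under \eqref{T}.

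{\bf Non-negative weights.} Let $V\ge0$. For $l\in\mathbb N$ and $R\ge2^l$, consider the test function
\[
F=\chi_R\sum_{|k|\le l}U_k^{q-1}u_k .
\]
Its $k$-th term is $\prec_kU_k^{q-1}u_k$. By \eqref{ao},
\[
|\Delta_jF|\lesssim U_j^{q-1}v_j+K_j\big((U_j+\rho_j)^{q-1}\rho_j\big),
\]
so $F$ satisfies \eqref{point} without the term $\E_j$. Hence \eqref{goal} holds for this $F$, and $\int F\,dV\lesssim1$. Letting $R\to\infty$ and $l\to\infty$ and using \eqref{basic}, we get $\int|f|^qdV\lesssim\int U^qdV\lesssim1$.
\end{proof}

\section{Sharpness of the range}\label{S6}

Finally we show that \eqref{T} cannot be relaxed on any graded group, not even at its endpoints. Recall that $\nu_1=1$.

\begin{thm}\label{thm:sharp}
Let $\G$ be a graded group and let $\R$ be a positive Rockland operator. Let $1<p,q<\infty$, $q\notin2\mathbb N$, $a\ge q+1/p$ and $b\ge q+1$. Then there is a real, compactly supported distribution $V$ with $\|V\|_\M<\infty$ and $[V]=\infty$.
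\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Since $X_1$ has the smallest weight, $X_2,\dots,X_n$ span an ideal. Let $\G_0$ be the corresponding subgroup. We write the points of $\G$ as $z\exp(\tau X_1)$, with $z\in\G_0$ and $\tau\in\mathbb R$. Then the Haar measure is $dz\,d\tau$, we have $X_1=\partial_\tau$, and $\tau$ is a homomorphism which is homogeneous of degree one.

Let $m=\lceil a+1\rceil$, so that $q<a<m\le N$. As $q$ is not even, $|\tau|^q$ is not a polynomial on the set $\{1<|\tau|<2\}$. So there is a real smooth function $\psi$, compactly supported in this set, which is orthogonal to all polynomials of degree less than $m$ and satisfies $\int\psi(\tau)|\tau|^qd\tau=1$. Take a real $\eta\in C_0^\infty(\G_0)$ with integral $1$, and put
\[
V=\sum_{j\ge1}\frac1jV^j,\qquad V^j=2^{j(q+1)}\psi(2^j\tau)\eta(z).
\]
Since $m>q$, the series converges to a compactly supported distribution.

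{\bf Step 1: $[V]=\infty$.} Let $f_\epsilon=(\tau+i\epsilon)\chi_R$ for $0<\epsilon<1$, where $\chi_R=1$ near the supports of all $V^j$. Then $|f_\epsilon|^q$ is smooth, and $\|\Lambda^af_\epsilon\|_p$ is bounded in $\epsilon$. We have
\[
\langle V,|f_\epsilon|^q\rangle=\sum_{j\ge1}\frac{I(2^j\epsilon)}j,\qquad I(\xi)=\int\psi(\tau)(\tau^2+\xi^2)^{q/2}d\tau .
\]
Here $I(\xi)=1+O(\xi^2)$ for $\xi\le1$, and $I(\xi)=O(\xi^{q-m})$ for $\xi\ge1$. So the sum equals $\sum_{j\le\log_2(1/\epsilon)}1/j+O(1)$, which is unbounded as $\epsilon\to0$.

{\bf Step 2: $\|V\|_\M<\infty$.} By Theorem \ref{thm:nec} it suffices to show that $\{V\}<\infty$. Let the $\varphi_k$ satisfy \eqref{test}. The sets
\[
\Omega_j=\{z\in\operatorname{supp}\eta,\ 2^{-j}<|\tau|<2^{1-j}\}
\]
are pairwise disjoint, and
\begin{equation}\label{Vj}
|\langle V^j,\varphi_k\rangle|\lesssim2^{j(q+1)}\min(1,2^{-m(j-k)})\int_{\Omega_j}U_k^{q-1}u_k .
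\end{equation}
This is obvious for $k\ge j$. For $k<j$ we integrate by parts $m$ times in $\tau$, and then use the regularity of $U_k^{q-1}u_k$ to pass from $\{|\tau|<2^{1-j}\}$ to $\Omega_j$.

If $b<a$, we use $q+1\le b<m$. By \eqref{H4}, the sum of \eqref{Vj} over $k$ is $O(\int_{\Omega_j}G^p)$. These numbers have a bounded sum over $j$.

Let $b\ge a$, and put $\beta=\min(1,Q-dr)\ge0$. We claim that
\begin{equation}\label{slab}
\int_{\Omega_j}U^r\lesssim2^{-j\beta}.
\end{equation}
If $b=a$, then $\beta=0$ and this follows from \eqref{H2}. If $b>a$, consider the measure $\mu=2^{j\beta}\one_{\Omega_j}dx$. It has bounded mass, and
\[
\mu(B(x,R))\lesssim2^{j\beta}\min(R^Q,2^{-j}R^{Q-1})\le R^{Q-\beta}.
\]
Suppose first that $d>0$. The number $r_1=(Q-\beta)/d$ satisfies $r_1\ge r$ and $dr_1<Q$, and also $r_1>p$ because $ap>1$. So \eqref{slab} follows from Theorem \ref{thm:trace} with the exponent $r_1$ and H\"older's inequality. Suppose next that $d\le0$. Then $J=\mathbb N_0$, $\beta=1$ and $u_k\lesssim1$. With $\sigma=\max(r,p)$, regularity gives
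\[
\int u_k^\sigma\,d\mu\lesssim2^k\|u_k\|_p^p\lesssim2^{k(1-ap)} .
\]
Summing the $L^\sigma(\mu)$ norms over $k\ge0$, we obtain \eqref{slab} again.

Our assumptions and \eqref{rel} give $(q+1-a)p'\le\beta$. We now insert $U_k^{q-1}u_k\le2^{-ka}U^{q-1}G$ into \eqref{Vj}. H\"older's inequality and \eqref{slab} yield
\[
\sum_k|\langle V^j,\varphi_k\rangle|\lesssim2^{j(q+1-a)}\Big(\int_{\Omega_j}U^r\Big)^{1/p'}\|G\|_{L^p(\Omega_j)}\lesssim\|G\|_{L^p(\Omega_j)} .
\]
Finally, $\sum_jj^{-1}\|G\|_{L^p(\Omega_j)}\le(\sum_jj^{-p'})^{1/p'}\|G\|_p\lesssim1$. Thus $\{V\}<\infty$.
\end{proof}

\end{document}
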